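# Seventeen eighths: The size of spanners in temporal cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** A temporal spanner is a set of edges through which all the vertices of a temporal graph still reach each other. Temporal cliques were recently shown to admit spanners of size $7n$, while gossip theory gives a lower bound of $2n-4$ in the happy setting. It has been asked whether $2n-3$ edges always suffice.

In this paper, we determine the right constant, which is not $2$. The worst-case size of a minimum spanner in a happy clique is $17n/8+o(n)$. The lower bound is an explicit construction. The upper bound applies to all temporal cliques in the proper and non-strict settings.

## 1 Introduction

A temporal graph is a graph whose edges carry time labels. One vertex reaches another if some path between them uses its edges in chronological order. A *spanner* is a set of edges through which every vertex reaches every other vertex. Following Casteigts, Corsini, and Sarkar [7], a temporal graph is *happy* if each edge has one label and adjacent edges have different labels.

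Sparse spanners do not exist in general. Kempe, Kleinberg, and Kumar [9] gave graphs that require $\Omega(n\log n)$ edges, and Axiotis and Fotakis [2] raised this to $\Omega(n^2)$. Cliques behave better. Casteigts, Peters, and Schoeters [8] proved that $O(n\log n)$ edges suffice, using techniques that were later developed in [1, 6]. Baligács [3] recently obtained the linear bound $7n$. In the other direction, a temporally connected happy graph has at least $2n-4$ edges [5]. An open question of [7] asks whether happy cliques always admit spanners of size $2n-3$.

In this paper, we settle the problem asymptotically. Let $f(n)$ be the smallest number such that every happy clique on $n$ vertices has a spanner with at most $f(n)$ edges.

**Theorem 1.** $f(n)=\frac{17}{8}n+o(n)$.

The constant can be read as follows. Each vertex costs two edges. One vertex in four may need a third edge, and two such vertices can share that edge.

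Several ingredients come from earlier work. The lower bound modifies the shifted matching graphs of Angrick et al. [1] and completes them into cliques as they do. The upper bound uses delegation [8], the bipartite view of the problem [1, 8], hitting sets of earliest neighbors in the spirit of [4], and the linear bound of [3] for lower-order terms. Spanners built from one star at a source and one at a target appear in [1, 3]. Our Lemma 7 is related to the characterization of shifted matching graphs in [3].

Section 2 gives the definitions. Sections 3 and 4 prove the lower and upper bounds, and can be read independently. Section 5 lists some questions.

## 2 Temporal cliques

Throughout, the graph is a clique on a set $V$ with pairwise distinct labels $\lambda(vw)$. Breaking ties does not change reachability in a happy graph. The upper bound extends to arbitrary labelings with non-strict paths, by keeping one label per edge and breaking ties.

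We say that $v$ *meets* $w$ at time $\lambda(vw)$. A *journey* is a walk with non-decreasing labels. It can always be shortened to a path with increasing labels.

A *point* is a pair $(v,\tau)$ of a vertex and a time. It *reaches* $(w,\tau')$ if $\tau\le\tau'$ and some journey from $v$ to $w$, possibly empty, has all its labels in $[\tau,\tau']$. This relation is transitive. A vertex $v$ stands for $(v,-\infty)$ as an origin and for $(v,+\infty)$ as a destination.

We use one external result.

**Theorem 2** (Baligács [3]). *Every temporal clique on $n$ vertices has a spanner with at most $7n$ edges. For disjoint vertex sets $S$ and $T$, there are at most $10\min(|S|,|T|)+2(|S|+|T|)$ edges between $S$ and $T$ through which every vertex of $S$ reaches every vertex of $T$.*

## 3 Happy cliques may require $17n/8$ edges

**Theorem 3.** $f(n)\ge \frac{17}{8}n-80$.

### 3.1 The construction

Let $m=\lfloor n/4\rfloor$, which we may assume is at least $4$. Take the vertices $0,\dots,4m-1$, together with up to three spare vertices. Even numbers are *rows* and odd numbers are *columns*. *Block* $i$, with indices modulo $m$, consists of
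$$a_i=4i,\qquad c_i=4i+1,\qquad b_i=4i+2,\qquad d_i=4i+3 .$$
The edges appear in seven successive phases, with ties broken arbitrarily:

1. the edges with no row as an endpoint;
2. the edges $a_id_i$ and $b_ic_i$;
3. the edges $\alpha_i=a_ic_i$;
4. the row–column edges $rc$ not listed in another phase, called *ordinary*, by increasing value of $(c-r)\bmod 4m$;
5. the edges $\beta_i=d_ia_{i+1}$;
6. the edges $b_id_i$ and $a_{i+1}c_i$;
7. the edges from a row to a row or to a spare vertex.

Fix a spanner $F$. We may assume $|F|\le 17m/2$. After a rotation of the blocks, at most $17$ edges of $F$ touch block $0$. The *roots* are the vertices $0,\dots,4$ and the neighbors of block $0$ in $F$, so there are at most $22$ of them.

Blocks $2,\dots,m-2$ are *inner*. When block $i$ is understood, we drop the indices and write $a'=a_{i+1}$. In the rest of this section, all journeys are in $F$.

### 3.2 The shape of journeys

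An ordinary edge $rc$ of $F$ is *opening* if $r<c$ and *closing* otherwise. Let $\mathrm{Start}(x)$ be the set of vertices that $x$ reaches using phases 2 and 3. Let $\mathrm{End}(y)$ be the set of vertices that reach $y$ using phases 5 and 6. Thus
$$\mathrm{Start}(a)\subseteq\{a,d\}\cup\{c\text{ if }\alpha\in F\},\qquad \mathrm{Start}(b)\subseteq\{b,c\}\cup\{a\text{ if }\alpha\in F\},$$
$$\mathrm{End}(c)\subseteq\{c,a'\}\cup\{d\text{ if }\beta\in F\},\qquad \mathrm{End}(d)\subseteq\{d,b\}\cup\{a'\text{ if }\beta\in F\}.$$
A journey from a row to a column cannot use phase 1 or phase 7.

**Lemma 1.** *In a journey from $x$ to $y$ that avoids phases 1 and 7, the ordinary edges form an opening part from some $u\in\mathrm{Start}(x)$ to a vertex $z$, followed by a closing part from $z$ to some $v\in\mathrm{End}(y)$. Either part may be empty. Moreover:*

*(i) If $z$ is a column, then $u\le z\le v$. If $z$ is a row, then $v\le z\le u$.*

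*(ii) The opening part cannot have one end in $\{a_i,b_i\}$ and the other in $\{c_i,d_i\}$. For $i\le m-2$, the closing part cannot have one end in $\{c_i,d_i\}$ and the other in $\{b_i,a_{i+1}\}$.*

*Proof.* At each vertex, the opening edges precede the closing edges, which gives the two parts. View edges as intervals of integers. Successive opening edges are nested and grow, and successive closing edges are nested and shrink. This gives (i).

It also shows that columns increase and rows decrease along each part. An opening edge joins a row to a column of a later block. A closing edge joins a column of block $j$ to a row that is at least $b_{j+1}$. Applying this to the first opening edge and the last closing edge gives (ii). ∎

**Lemma 2.** *The following hold in every inner block.*

*(a) $bc\in F$ and $a'c\in F$.*

*(b) $\alpha\in F$ or $\beta\in F$.*

*(c) If $\alpha\notin F$, then $b$ has a closing edge, or both $a$ and $b$ have opening edges.*

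*(d) If $\beta\notin F$, then $b$ has an opening edge, or both $b$ and $a'$ have closing edges. In either case $bd\in F$.*

*(e) Either $a$ has an opening edge, or $a'$ has a closing edge, or $b$ has both kinds.*

*(f) Either $ad\in F$, or $F$ has a phase 1 edge at $d$.*

*(g) If $ad,bd\notin F$, then $\alpha,\beta\in F$, and $c$ and $d$ are joined by a path of opening edges or a path of closing edges.*

*Proof.* We apply Lemma 1 to one journey for each item. By that lemma, a journey from $a'$ to a smaller column has $z\le a'$. Likewise, a journey to $c_{i-1}$ from $b$, $d$, or $a'$ has $z\ge a$, with equality only if $v=a$.

(a) If $bc\notin F$, the journey from $b$ to $c$ has $u=b$. Then $z=d$, or $z=b$ and $v=c$. If $a'c\notin F$, the journey from $a'$ to $c$ has $v=c$ and $z\in\{b,a'\}$. All these cases contradict (ii).

(b) Otherwise, the journey from $a$ to $c$ has $u\in\{a,d\}$ and $v\in\{c,a'\}$. If $z$ is a row, then $u=d$ and $z=b$, contrary to (ii). If $z$ is a column, then $z\in\{c,d\}$, so (ii) forces $u=d$ and $v=c$, contrary to (i).

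(c) The journey from $b$ to $c_{i-1}$ has $u\in\{b,c\}$ and $z\in\{a,b\}$, so $u=b$. The two values of $z$ give the two alternatives.

(d) The journey from $a'$ to $d$ has $v\in\{b,d\}$ and $z\in\{b,a'\}$, so $v=b$. Again the two values of $z$ give the alternatives.

(e) The journey from $a'$ to $c_{i-1}$ has $z\in\{a,a',b\}$.

(f) Otherwise, the journey from $d$ to $c_{i-1}$ has $u=d$ and $z\in\{a,b\}$, contrary to (ii).

(g) The journey from $a$ to $d$ has $u\in\{a,c\}$, $v\in\{d,a'\}$, and $z\in\{c,d\}$. By (ii), $u=c$ and $v=d$. This gives the path and $\alpha\in F$. Finally, $\beta\in F$ by (d). ∎

### 3.3 Counting the edges

An inner block is *exceptional* if $ad,bd\notin F$ and $b$ has an ordinary edge in $F$. Let $\epsilon_i=1$ if block $i$ is exceptional, and $\epsilon_i=0$ otherwise. All sums below range over the inner blocks.

**Lemma 3.** *$F$ has at least $\sum_i(7-\epsilon_i)/2$ edges in phases 1, 2, 6, and 7.*

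*Proof.* Credit each block with its edges $bc$ and $a'c$, and with $ad$ and $bd$ when they belong to $F$. If $ad\notin F$, credit it with half of a phase 1 edge at $d$.

Let $Y$ be the set of inner vertices $b_i$ such that $b_id_i\notin F$. Give such a vertex demand $1/2$ if it has an ordinary edge, and demand $1$ otherwise. It suffices to pay these demands with phase 7 edges.

A component $Z$ of the phase 7 edges has at least $|Z|-1$ edges. This is enough unless $Z\subseteq Y$ and at most one vertex of $Z$ has an ordinary edge. In that case, let $b$ be this vertex, or any vertex of $Z$ if there is none. The journey from $a$ to $b$ must enter $Z$ by an ordinary edge, since a phase 2 edge could only be its first edge. So it enters at $b$. Lemma 1(i) with $v=b$ gives $z=c$, or $z=b$ and $u=d$. Both contradict (ii). ∎

Let $G^-$ and $G^+$ be the graphs of opening and closing edges on $\{0,\dots,4m-1\}$. A vertex is *$-$rooted* if its component in $G^-$ contains a root. Define *$+$rooted* likewise, and call a vertex *doubly rooted* if it is both.

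In each graph, *mark* all the vertices, except for one in each component without a root. If that component is not a single vertex, the unmarked vertex is its largest column in the case of $G^-$ and its smallest column in the case of $G^+$. Write $v^-,v^+\in\{0,1\}$ for the marks of $v$. Each graph has at most $22$ more marks than edges. A row with an edge in a graph is marked in that graph.

Writing $[e]=1$ if $e\in F$ and $[e]=0$ otherwise, define the weight of a block as $w=w^-+w^+$, where
$$w^-=[\alpha]+a^-+b^-+c^-+d^-,\qquad w^+=[\beta]+a'^++b^++c^++d^+ .$$

**Lemma 4.** $\sum_i (w_i-\epsilon_i)\ge 5(m-3)-1$.

*Proof.* For an inner row $x$, the set $\mathrm{Start}(x)$ contains a $-$rooted vertex. Indeed, on the journey from $x$ to $d_0$, either $z=v\le4$, or the first closing edge joins $z$ to a column of block $0$. In both cases $z$ is a root. Similarly, the journey from $b_0$ to an inner column $y$ shows that $\mathrm{End}(y)$ contains a $+$rooted vertex.

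Hence $w^-\ge2$. If $w^-=2$, all the marks it counts are on $-$rooted vertices, and if moreover $\alpha\in F$, the only such mark is on $a$ or $c$. The same holds for $w^+$, with $\beta$ and the vertices $d,a'$.

Let $\rho=[\alpha]+[\beta]+a^-+b^-+b^++a'^+$. By Lemma 2(b)–(e), we have $\rho\ge3$.

*Claim 4.1. An exceptional block has $w\ge6$. If it has a doubly rooted column, then $w\ge7$.*

In such a block, $\alpha,\beta\in F$, one of $a,c$ is $-$rooted, one of $d,a'$ is $+$rooted, and $b$ has a mark. Suppose that the path of Lemma 2(g) lies in $G^-$, the other case being symmetric. If its component has a root, then $c^-=d^-=1$. Otherwise, $c^-=a^-=1$. So $w\ge 6$. Also $\rho\ge4$ by Lemma 2(e). A doubly rooted column and the path give three marks on columns, hence $w\ge7$.

Call a block *emitting* if:

- every vertex of $\mathrm{Start}(b)$ marked in $G^-$ is $-$rooted;
- $c$ is not $+$rooted;
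- it is not the case that $c$ is $-$rooted and $d$ is doubly rooted.

Call it *collecting* if:

- every vertex of $\mathrm{End}(d)$ marked in $G^+$ is $+$rooted;
- $d$ is not $-$rooted;
- it is not the case that $d$ is $+$rooted and $c$ is doubly rooted.

*Claim 4.2. A block with $w=4$ is emitting and collecting.*

All its marks are on rooted vertices. Suppose that $d$ is $-$rooted. Then $\alpha\notin F$, so $\beta\in F$ and $b^+=0$. Lemma 2(c) gives $a^-=b^-=1$, so $w^-\ge3$, a contradiction. Symmetrically, $c$ is not $+$rooted.

*Claim 4.3. A block with $w\le5$ and a doubly rooted column is emitting or collecting.*

Suppose that $d$ is doubly rooted. Then $\rho=3$ and $c$ has no mark, so only the first condition for emitting can fail. If it fails, then $\mathrm{Start}(b)$ has two marked vertices, so $[\alpha]=a^-=b^-=1$. Since $\rho=3$, we get $[\beta]=a'^+=0$. Then $\mathrm{End}(c)$ has no $+$rooted vertex, a contradiction. Symmetrically, the block is collecting if $c$ is doubly rooted.

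*Claim 4.4. If block $i$ is emitting and block $j>i$ is collecting, some block strictly between them has a doubly rooted column.*

On the journey from $b_i$ to $d_j$, the vertex $z$ is a column with $c_i\le z\le d_j$. If the opening part is nonempty, then $u$ is a row or a column smaller than $z$. So $u$ is marked, and $u$ and $z$ are $-$rooted. Likewise, if the closing part is nonempty, then $z$ and $v$ are $+$rooted.

The second condition for emitting excludes $z=c_i$. If $z=d_i$, then $u=c_i$ by Lemma 1(ii), which the third condition excludes. Symmetrically, $z\notin\{c_j,d_j\}$. So $z$ is the desired column.

We can now conclude. Every inner block has $w-\epsilon\ge4$. Suppose that two blocks have $w-\epsilon=4$ and all the blocks between them have $w-\epsilon\le5$. By Claims 4.1 and 4.2, this range contains an emitting block followed later by a collecting block. Choose such a pair at minimum distance. Claims 4.4, 4.1, and 4.3 give a closer pair, a contradiction. Thus any two blocks of value $4$ are separated by a block of value at least $6$, and the lemma follows. ∎

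*Proof of Theorem 3.* Phases 3 to 5 contain at least $\sum_i w_i-44$ edges of $F$. By Lemmas 3 and 4,
$$|F|\ge \tfrac{17}{2}(m-3)-45\ge\tfrac{17}{8}n-80.\qquad∎$$

## 4 $17n/8+o(n)$ edges always suffice

We use three techniques. *Splitting* arranges the vertices around a circle. *Sweeping* serves part of the circle, with an extra edge for at most one vertex in four. *Pairing* lets these vertices share their extra edges.

### 4.1 Instances

An *instance* $\mathcal I$ consists of a set $R\subseteq V$ of *rows*, a set $C\subseteq V$ of *columns*, and some points outside $R\cup C$, called *inputs* and *outputs*. An input $(\eta,\tau)$ must satisfy $\tau\le\lambda(\eta c)$ for all $c\in C$. An output $(\kappa,\tau)$ must satisfy $\tau\ge\lambda(r\kappa)$ for all $r\in R$. We write $N=|\mathcal I|=|R|+|C|$, and $t$ for one plus the number of inputs and outputs.

A *solution* consists of a set $F$ of edges of the clique, a set of *senders* containing $R$, and a set of *receivers* containing $C$. Senders and receivers lie in $R\cup C$. In $F$, every sender must reach every receiver and every output, and every input must reach every receiver.

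Senders outside $R$ and receivers outside $C$ are *extra*. The cost of a solution is $|F|$ minus the number of extra senders and extra receivers, and $\mathrm{cost}(\mathcal I)$ is the minimum cost. For $R=C=V$, this is the minimum size of a spanner.

All these notions are symmetric under exchanging rows with columns and reversing time. We use symmetric statements without repeating them.

An instance is *disjoint* if $R\cap C=\emptyset$. By Theorem 2, it then has cost $O(N+t)$. Let $\gamma$ be the infimum of the numbers $g$ such that all disjoint instances, in all cliques, have cost at most $gN+O_g(t)$. Our main goal is the following.

**Theorem 4.** $\gamma\le 9/8$.

We start with three elementary tools.

**Lemma 5.**

*(a) (Setting aside.) Let $U\subseteq R\cup C$. Replace each row $u\in U$ by the input $(u,-\infty)$, and each column $u\in U$ by the output $(u,+\infty)$. Then $\mathrm{cost}(\mathcal I)$ exceeds the cost of the new instance by at most $O(t+|U|)$.*

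*(b) (Delegation.) Suppose that a solution consists of a set $F_0$ of* permanent *edges and, for each row of a set $X$ and each column of a set $Y$, of $O(1)$* private *edges joining it to a set $W$. Suppose that each required journey uses only private edges of its own ends. Suppose also that it leaves an origin in $X$ no earlier than its first private edge, and reaches a destination in $Y$ no later than its last private edge. Then $|F_0|+|X|+|Y|+O(|W|)$ edges suffice.*

*(c) (Gates.) For disjoint sets $X$ and $Z$, there are $O(|Z|)$ edges between them with the following property. Each $x\in X$, starting with its earliest edge to $Z$, reaches all of $Z$ through these edges.*

*Proof.* (a) Use Theorem 2 inside $U$, from $U\cap R$ to the outputs, and from the inputs to $U\cap C$.

(b) Among the rows whose first private edge goes to the same vertex of $W$, the last one to meet that vertex keeps all its private edges. The others keep only their first private edge, and follow the journeys of that row. Columns are symmetric.

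(c) Choose at most $|Z|$ representatives as in (b), keep their earliest edges to $Z$, and apply Theorem 2 to them and $Z$. ∎

When we *gate* a set of rows to $Z$, their earliest edges to $Z$ are private and the $O(|Z|)$ other edges are permanent. Gating rows to the vertices of the outputs lets them reach the outputs in time.

### 4.2 Splitting technique

Fix an instance of large size $N$, not necessarily disjoint, and a set $\Sigma\subseteq R\cup C$ of size $\lceil N^{1/3}\rceil$. Let $\mathrm{dep}(r)$ be the point at which row $r$ first meets $\Sigma$. Let $\mathrm{arr}(c)$ be the point at which column $c$ last meets $\Sigma$.

The *holes* of a pair $(r,c)\in R\times C$ are the columns that $r$ meets before $\mathrm{dep}(r)$ and the rows that $c$ meets after $\mathrm{arr}(c)$. We choose $\Sigma$ so that every pair has $O(N^{3/4})$ holes. A random choice works, by a union bound.

A pair is *hard* if no journey of at most four edges in the clique leads from $\mathrm{dep}(r)$ to $\mathrm{arr}(c)$.

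**Lemma 6.** *Let $\mathcal J$ be an instance with rows in $R$ and columns in $C$. If a vertex set $U$ intersects all its hard pairs, then*
$$\mathrm{cost}(\mathcal J)\le|\mathcal J|+O\big(t(\mathcal J)+|U|+N^{2/3}\big).$$

*Proof.* Set $U$ aside. Gate the rows to the outputs and the columns to the inputs. Give each row its first edge to $\Sigma$, and each column its last edge to $\Sigma$, as private edges.

For each $\sigma\in\Sigma$, take the last row to meet $\sigma$ among those whose edge goes to $\sigma$, and make its edge permanent. Do the same symmetrically for columns. Join each of the $O(N^{2/3})$ resulting pairs by at most four edges, and apply delegation. ∎

A *frame* is a family of $k\ge3$ vertex-disjoint hard pairs $(r_i,c_i)$ such that no vertex of one pair is a hole of another. We only use constant values of $k$. Among $M$ disjoint hard pairs, $k$ random ones form a frame with probability $1-O(N^{3/4}/M)$.

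Given a frame, set its vertices and its holes aside. Let $d$ be a remaining column or a frame column other than $c_i$. Let $x\neq d$ be a remaining row or a frame row other than $r_i$. Since $r_i,d,x,c_i$ cannot be a journey, we have:

> (H) If $d$ meets $r_i$ before $x$, then $x$ meets $c_i$ before $d$.

**Lemma 7.** *The frame can be indexed modulo $k$ so that each $c_j$ meets the other frame rows in the order $r_{j-1},r_{j-2},\dots,r_{j+1}$, and each $r_j$ meets the other frame columns in the order $c_{j+1},c_{j+2},\dots,c_{j-1}$.*

*Proof.* For distinct $i,j,l$, consider the statements "$c_l$ meets $r_i$ before $r_j$" and "$r_j$ meets $c_i$ before $c_l$". The first implies the second by (H). Each holds for exactly half of the ordered triples, so they are equivalent.

This ternary relation is therefore reversed by exchanging $i$ with $j$, and also by exchanging $i$ with $l$. Hence it is invariant under rotation. For fixed $l$ it is a linear order, so it is a cyclic order. Index the pairs along it so that the statements hold when $j,i,l$ appear in this order. ∎

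Define the points
$$P_j=\big(c_j,\lambda(r_{j-1}c_j)\big),\qquad Q_j=\big(r_j,\lambda(r_jc_{j-1})\big).$$
By Lemma 7, the edge $c_ir_j$ takes $P_i$ to $Q_j$ whenever $i\ne j$.

A column has *class* $j$ if the last frame row it meets is $r_j$. A row has *class* $j$ if the first frame column it meets is $c_j$. By (H), $Q_j$ is a valid input for the columns of class $j$, and $P_j$ is a valid output for the rows of class $j$.

A column $d$ of class $l$ is *loose* if some $r_j$ with $j\ne l$ meets it after $c_l$. In that case $P_l$ reaches $d$ through $r_j$. Symmetrically, a row of class $l$ is *loose* if some $c_j$ with $j\neq l$ meets it before $r_l$. The other rows and columns are *tight*.

For a point $e$ on a tight column, let $A(e)$ be the set of indices $i$ such that this column meets $r_i$ no later than $e$. On a tight row, define $A(e)$ in the same way with $c_i$.

**Lemma 8.**

*(a) On a tight column of class $l$, the set $A(e)$ is a cyclic interval ending at $l-1$. On a tight row of class $l$, it is a cyclic interval starting at $l$. It may be empty.*

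*(b) For all but at most one $i\in A(e)$, the point $P_i$ reaches $e$. For all but at most one $i\notin A(e)$, the point $e$ reaches $Q_i$. These journeys have at most two edges.*

*(c) No vertex is both a tight row and a tight column.*

*Proof.* Let $d$ be a tight column of class $l$, and let $j\ne l$. Then $r_j$ meets $d$ before $c_l$, hence before $c_{j-1}$. So the edge $dr_j$ leads to $Q_j$. By (H), $d$ also meets $r_j$ before $r_{j-1}$, which proves (a).

Let $r_j$ be the last frame row that $d$ meets no later than $e$. By (H), $r_j$ meets $c_i$ before $d$ for every other $i\in A(e)$. This proves (b). Rows are symmetric.

For (c), suppose that $v$ is tight in both roles, and let $j$ differ from both its classes. Then $r_{j-1},c_j,v$ and $v,r_j,c_{j-1}$ are journeys. If $v$ meets $c_j$ no later than $r_j$, they can be concatenated, and pair $j-1$ is not hard. Otherwise $r_j,v,c_j$ is a journey, and pair $j$ is not hard. ∎

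**Lemma 9** (Splitting). *Let $X\subseteq R$ and $Y\subseteq C$ contain all the loose rows and columns, and let $W$ be a set of $O(1)$ vertices. Suppose that each $x\in X$ of class $j$ reaches $Q_j$ by at most $\Lambda$ edges, the first of which goes to $W$. Suppose that the symmetric condition holds for $Y$.*

*Let $\mathcal I_j$ consist of the other rows and columns of class $j$, with the additional input $Q_j$ and the additional output $P_j$. Then*
$$\mathrm{cost}(\mathcal I)\le\sum_j\mathrm{cost}(\mathcal I_j)+|X|+|Y|+O(t+N^{3/4}+\Lambda).$$

*Proof.* Take optimal solutions of the instances $\mathcal I_j$ and all the edges inside the frame. By Lemma 8(c), an extra sender of $\mathcal I_j$ is either extra in $\mathcal I$ or belongs to $X$. In the second case, delete it from $X$. Treat extra receivers likewise.

Gate $X$ to the outputs. Give each $x\in X$ of class $j$ two more private edges, namely $xc_j$ and its edge to $W$. For each class $j$ and each $w\in W$, add one permanent journey from $w$ to $Q_j$, leaving late enough for all the rows concerned. Treat $Y$ symmetrically.

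Every sender of class $j$ now reaches $P_j$, and every receiver of class $j$ is reached from $Q_j$. This connects different classes. Within a class, the rows of $X$ reach $Q_j$, the columns of $Y$ are reached from $P_j$, and the solution of $\mathcal I_j$ does the rest. Delegation gives the bound. ∎

### 4.3 Sweep technique

Consider a disjoint instance, an input at a vertex $\eta$, and an output at a vertex $\kappa$. A *detour* is a journey $\eta,c,r,\kappa$ with $c\in C$ and $r\in R$. The pair $(\eta,\kappa)$ is *clean* if it has no detour.

For a clean pair, whose vertices we call *hubs*, each row–column edge $rc$ is of one of three kinds:

- *early*, if it precedes both $\eta c$ and $r\kappa$;
- *late*, if it follows both;
- a *bridge*, if $\kappa,r,c,\eta$ is a journey.

Order the columns by increasing $\lambda(\eta c)$ and the rows by decreasing $\lambda(r\kappa)$. If $rc$ is early, we say that $r$ *attaches* to $c$. If it is late, $c$ attaches to $r$.

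A *group* is a nonempty set of vertices that attach to a common vertex, its *center*. Its *leader* is the row that meets the center last, or the column that meets the center first. In a family of groups, a leader that is not a center is *needy*.

A row and a column, each in a group, are *linked* if one is the center of the other, or if the center of one does not come after the leader of the other.

To see the purpose of this definition, take the edge from each vertex to its center, and the hub edge ($\eta c$ or $r\kappa$) of each center and each leader. A row then reaches $\eta$ through its center and $\kappa$ through its leader. Columns are symmetric. Hence each row reaches every column to which it is linked. It leaves no earlier than the edge to its own center, and arrives no later than the edge from the column to its center.

**Lemma 10.** *Suppose that there is no bridge between the first $L$ rows and the first $L$ columns. Then initial segments of these rows and columns, with $\ell\ge L$ vertices in total, can be partitioned into groups so that:*

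- *every chosen row is linked to every chosen column;*
- *every center is chosen, except possibly one, which is the first unchosen vertex of its side;*
- *at most $\ell/4+O(1)$ vertices are needy.*

*Proof.* Of the first row and the first column, exactly one attaches to the other. Write it down, delete it, and repeat until one side is exhausted. The resulting *word* consists of alternating *runs* of rows and columns.

The *head* of a run is its first vertex. Every vertex attaches to the head of the next run. After the last run, the first unwritten vertex plays the role of the next head.

We remove pieces from the front of the word and partition each piece into groups. No center used for a piece will come after a remaining vertex of its side. Thus vertices of different pieces are linked.

We use three constructions. In each, $h$ is the head following the piece, and $h$ becomes a center. Empty groups are ignored.

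**(A)** A set of vertices attaching to $h$ forms one group. At most one vertex is needy.

**(B)** Suppose that all of $B$ attaches to $h$, and that $x$ attaches to some vertex of $B$. The vertices of $B$ that attach to $x$ get center $x$. The others get center $h$, and their leader becomes the center of $\{x\}$. Then $x$ is linked to all of $B$. At most one vertex is needy: the leader of the first group, or $x$ if that group is empty.

**(C)** Let $B$ and $D$ be consecutive runs, let $b$ be the head of $B$, and let $A$ be a nonempty set attaching to $b$. Give center $b$ to $A$ and to the vertices of $D$ that attach to $b$. The rest of $D$, which includes its head, gets center $h$, and its leader becomes the center of $\{b\}$. Finally, $B\setminus\{b\}$ gets the head of $D$ as center.

In (C), the first group is linked to $B$ because $b$ is first in $B$. The second is linked to $B$ because the centers used by $B$ do not come after its leader. At most two vertices are needy, and at most one if $|B|=1$.

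Whenever the first vertex of the word is already a center, we can *absorb* it for free, by making it a group by itself centered at the next head.

Describe a word by its first run lengths, and call it *bad* if they are $(2,{\ge}2)$. After a construction, absorbing at most one vertex leaves a word that is not bad. Moreover:

> (∗) Unless the word starts with $(3,{\ge}2)$, we can absorb at least one vertex and leave a word that is not bad.

If the initial word is bad, remove its first vertex by (A). When fewer than eight runs remain, remove them by (A). It now suffices to show the following. From a word that is not bad, we can remove at least $4j$ vertices with at most $j$ needy ones, for some $j\ge 1$, and leave a word that is not bad.

If the first run has length at least $3$, apply (A) to it. If the word starts with $(1,{\ge}2)$, apply (B) to its first two runs. Otherwise the second run has length $1$, and we apply (C) to the first three runs. This first piece has at least three vertices, of which at most one is needy.

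By (∗), we are done unless the piece has exactly three vertices and is followed by runs $X,Y,Z$ with $|X|=3$ and $|Y|\ge2$. Its run lengths are then $(3)$, $(1,2)$, or $(1,1,1)$.

Let $x_1$ and $y_1$ be the heads of $X$ and $Y$. Let $y$ be the leader of $Y$ when its center is the head of $Z$. Three cases are immediate.

- The piece has lengths $(3)$. Apply (C) to it, $X$, and $Y$ instead. This removes at least eight vertices with two needy ones.
- The vertex $x_1$ attaches to $y$. Keep the piece. Give $\{x_1\}$ center $y$, give $X\setminus\{x_1\}$ center $y_1$, and give $Y$ the head of $Z$ as center. Then $X$ is linked to $Y$. Since $x_1$ and $y$ are centers, at least eight vertices are removed with two needy ones.
- We have $|Y|=4$ and $|Z|\ge2$. Keep the piece and apply (C) to $X,Y,Z$. This removes at least twelve vertices with three needy ones.

In the remaining cases, $y$ attaches to $x_1$, so $y\ne y_1$. It suffices to remove the first six vertices and $y$ with two needy ones, making $y_1$ a center. Then (∗) provides an eighth vertex.

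If the piece has lengths $(1,2)$, apply (C) to its two runs and $X$, and add $y$ to the group centered at $x_1$.

Otherwise, write the piece as $e_0,x,e_1$. There are three cases.

- The vertex $y_1$ attaches to $x$. Take $e_0$ and $y_1$ out and recompute the word. It starts with the run $\{x\}$, followed by a run with head $e_1$. Construction (C) with $A=\{e_0,y_1\}$ removes at least four vertices with one needy one, which is enough by itself.
- The vertex $e_1$ is the leader of $\{e_1,y\}$ with center $x_1$. Use this group. Give $e_0$ center $x$, give $x$ center $e_1$, and give $X$ center $y_1$. Only $e_0$ and the leader of $X$ can be needy. The centers $x$ and $x_1$ do not come after the leader of $X$, so all required pairs are linked.
- Otherwise, $x$ attaches to $y_1$, and $y$ is the leader of $\{e_1,y\}$ with center $x_1$. Use this group, and apply (B) to $e_0$ and $\{x\}\cup X$ with $h=y_1$. The centers $e_0$ and $y_1$ come before $y$, so all required pairs are linked. At most two vertices are needy.

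The whole word is eventually removed, so the chosen vertices form initial segments. ∎

We now apply this lemma repeatedly, changing hubs when necessary.

**Lemma 11** (Sweep). *Let $\mathcal I$ be a disjoint instance with $t\le N$, in which an input $p_0$ and an output $q_0$ form a clean pair. Let $u\ge0$ and $E=\sqrt{Nt}$.*

*Either $\mathrm{cost}(\mathcal I)\le N+u/4+O(E)$, or we can remove $\rho\ge u$ vertices and add an input $p$ and an output $q$, obtaining an instance $\mathcal I'$. In the second case, there are an edge set $F$ and $\nu\le u/4+O(E)$ removed vertices, called needy, with the following properties.*

1. *Adding $F$ to any solution of $\mathcal I'$ gives a solution of $\mathcal I$ whose cost is larger by at most $\rho+\nu+O(E)$. No needy vertex is extra in this solution.*
2. *In $F$, every removed sender reaches $p$, and every output of $\mathcal I$ is reached from $p$ or from $q$.*
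3. *The point $p_0$ reaches $p$ by $O(t)$ edges. Every needy column $d$ has a point $(d,\tau_d)$ that is reached from $p_0$ by $O(t)$ edges and that reaches $p$ in $F$.*

*The statements symmetric to 2 and 3 also hold.*

*Proof.* Let $L=\lceil\sqrt{N/t}\rceil$. We maintain hubs $(\eta,\kappa)$ that are clean on the remaining rows and columns. Let $p$ be the point at which $\eta$ first meets a remaining column, and let $q$ be the point at which $\kappa$ last meets a remaining row.

Initially the hubs are the vertices of $p_0$ and $q_0$. All other input vertices and output vertices are *waiting*.

Each operation preserves the following properties and their symmetric versions:

- the rows it removes reach the old $q$, the new $p$, and the columns it removes;
- the old $p$ reaches the new $p$;
- the point $q$ reaches every output that is no longer waiting.

It follows that every removed row reaches every removed column.

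*Change of hub.* Suppose that a waiting output vertex forms a clean pair with $\eta$. Call it and the current output hub $\kappa_1$ and $\kappa_2$, in either order. Let $R_j$ be the set of remaining rows that meet $\kappa_j$ before the other one. Let $Z_j$ be the set of remaining rows that meet $\kappa_j$ later than all of $R_j$.

Cut the columns into successive *windows* of size $L$. A row *trails* a window if it meets each column of the window after $\eta$ does. By cleanliness, it then meets these columns after it meets both $\kappa_1$ and $\kappa_2$.

As long as the first window is trailed by some $x_1\in Z_1$ and some $x_2\in Z_2$, remove it. Make $x_1\kappa_1$ and $x_2\kappa_2$ permanent, and give each column of the window private edges to $x_1$, $x_2$, and $\eta$. A row of $R_j$ can reach these columns through $\kappa_j$.

Let $D$ be the first window for which this fails, say because no row of $Z_1$ trails it. We may assume $R_1\ne\emptyset$, since otherwise $Z_2=\emptyset$ and we exchange the indices.

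Remove $D$ and all the rows that do not trail it, which include $Z_1$. Gate these rows to $D$. Give each of them private edges to $\kappa_1$, to $\kappa_2$, and to a column of $D$ that it meets before $\eta$ does.

Let $x$ be the last remaining row to meet $\kappa_1$, and let $y$ be the last row of $R_1$ to meet $\kappa_1$. Make permanent the edges from $\eta$ and $x$ to $D$, and the edges $x\kappa_1$, $y\kappa_1$, $y\kappa_2$.

The new output hub is $\kappa_1$, and neither $\kappa_1$ nor $\kappa_2$ is waiting any more. The new $q$ reaches $D$ through $x$, the earlier windows through their rows $x_1$, and $\kappa_2$ through $y$. So the properties are preserved. A waiting input vertex is treated symmetrically. There are at most $t$ changes of hub.

*Local step.* If no change of hub applies, stop if local steps have already removed $u$ vertices. Otherwise, remove vertices according to Lemma 10, and make the edges described before that lemma permanent.

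Declare each removed center column an extra sender and each removed center row an extra receiver. This is valid because a center can use the journeys of the leader of its group. These extra vertices pay for the hub edges of the centers. The step therefore costs one per removed vertex, plus one per needy vertex, plus $O(1)$.

*Early ending.* We end the process if at any moment fewer than $L$ rows or fewer than $L$ columns remain. We also end it if a bridge prevents a local step.

Give all remaining rows private edges to the output hub, or to both output hubs if a change is under way. Gate them to the first $L$ remaining columns, or to all of them if there are fewer. Treat the columns symmetrically. In the case of a bridge $rc$, add the journey $\kappa,r,c,\eta$. All remaining rows now reach all remaining columns, and we remove them all.

*Inputs and outputs.* Gate all the rows removed outside local steps to the outputs.

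For each output, consider the last local step during which it was waiting, if there is one. At the start of this step it had a detour from $\eta$, which we make permanent. This serves all the rows removed earlier. Give the rows of that step direct edges to the output, and withdraw the extra status of its centers. The loss is $O(L)$ per output. Rows of later local steps reach the output through $q$.

When the process stops normally, also add a detour to each output that is still waiting. Treat inputs symmetrically.

*Counting.* There are $O(N/L)$ local steps and windows. Private edges go to a set of $O(N/L+Lt)=O(E)$ vertices, and there are $O(E)$ permanent edges outside local steps. By delegation, each vertex removed outside local steps costs one, up to a total error of $O(E)$.

Local steps remove at most $u+2L$ vertices, so $\nu\le u/4+O(E)$. An early ending gives the first alternative of the lemma. Otherwise, we obtain properties 1 and 2.

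For property 3, each change of hub adds at most two edges to the journey from $p_0$ to $p$. Take $\tau_d$ to be the time of the hub edge of $d$. ∎

### 4.4 Pairing technique

*Proof of Theorem 4.* Suppose that $\gamma>9/8$. By the definition of $\gamma$, there is a sequence of disjoint instances with $N\to\infty$, $t=o(N)$, and cost $\gamma N+o(N)$. Asymptotic notation refers to this sequence. Any disjoint instance $\mathcal J$ of size at most $N$ with $o(N)$ inputs and outputs has cost at most $\gamma|\mathcal J|+o(N)$.

We choose a large integer $m$, then a small $\zeta>0$, then a large integer $k$, all independent of $N$. The constants hidden in $O(\zeta N)$ are absolute.

**Choosing a frame.** Take a maximal family $\mathcal M$ of vertex-disjoint hard pairs. By Lemma 6, $|\mathcal M|=\Omega(N)$. So $k+2$ random pairs of $\mathcal M$ form a frame with probability $1-o(1)$.

Use the first $k$ pairs to define the classes. The rows of the last two pairs have the same class exactly when these pairs are adjacent in the cyclic order of all $k+2$. The same holds for their columns. This happens with probability $2/(k+1)+o(1)$. Hence we can fix a frame of size $k$ in which every class contains $O(N/\sqrt k)$ vertices of $\mathcal M$.

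Lemma 9 shows that the sets $X$ and $Y$ in its statement have size $o(N)$ whenever $\Lambda=o(N)$, since each of their vertices saves $\gamma-1$. In particular, only $o(N)$ vertices are loose, and we set them aside.

For a set $J$ of classes, let $\mu(J)$ be the fraction of the tight vertices that lie in $J$. Applying Lemmas 9 and 6, with $\gamma-1>1/8$, gives an absolute constant $K\geq1$ such that:

> (1) If $\xi N$ vertices intersect all the hard pairs inside the classes of $J$, then $\mu(J)\le K\xi+o(1)$.

By the maximality of $\mathcal M$, every class therefore has measure at most $\zeta$ when $k$ is large enough. It also follows that $J$ contains at least $\mu(J)N/K-o(N)$ rows, and as many columns.

**Comparing points.** Call a journey *short* if its length is at most a sufficiently large constant times the current value of $t$, which is $o(N)$. If $P_i$ reaches $Q_i$ by a short journey, then all of class $i$ can be put into $X\cup Y$ in Lemma 9. Such classes thus have total measure $o(1)$.

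For points $e,e'$ on tight vertices, Lemma 8(b) now gives:

> (2) If $e$ reaches $e'$ by a short journey, then $\mu(A(e)\setminus A(e'))\le3\zeta$.
>
> (3) If every $P_i$ with $i\in J$ reaches $e$ by a short journey, then $\mu(J\setminus A(e))\le2\zeta$.

Call $e$ *full* if $\mu(A(e))\ge1-10\zeta$. Then:

> (4) For every vertex $v$, at most $12\zeta N$ tight columns $d$ have a full point $(d,\lambda(vd))$.

Indeed, let $d_0$ be the first such column that $v$ meets. For all classes $i$ outside a set of measure $11\zeta$, the point $P_i$ reaches all these columns through $d_0$ and $v$. By Lemma 9, only $o(N)$ of the columns lie in those classes. The bound is uniform, since we can choose the worst $v$ in each instance.

**Running $m$ sweeps.** Divide the classes into $3m$ consecutive arcs
$$U_1,V_1,S_1,\ \dots,\ U_m,V_m,S_m,$$
each of measure at least $1/(4m)$. If $S_a$ consists of the classes $i+1,\dots,j$, put
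$$p_0^a=\big(r_i,\lambda(r_ic_j)\big),\qquad q_0^a=\big(c_i,\lambda(c_ir_j)\big).$$
By Lemma 7, for each $l\in S_a$, one edge takes $P_l$ to $p_0^a$, and one edge takes $q_0^a$ to $Q_l$.

A tight column outside $S_a$ meets $r_j$ before $r_i$, so by (H), $r_i$ meets it after $c_j$. Thus $p_0^a$ is a valid input for these columns. Symmetrically, $q_0^a$ is a valid output for the tight rows outside $S_a$. These two points form a clean pair, because $(r_i,c_i)$ is hard.

Let $\mathcal O$ be the instance formed by the tight vertices outside $S_1,\dots,S_m$, with all the points $p_0^a$ and $q_0^a$ as additional inputs and outputs. A solution of $\mathcal O$, solutions of the instances $\mathcal I_l$ for $l\in\bigcup_a S_a$, and the edges inside the frame together solve the whole instance. Therefore
$$\mathrm{cost}(\mathcal O)\ge\gamma|\mathcal O|-o(N).$$

Let $u=\lfloor N/(20Km^2)\rfloor$. Starting from $\mathcal O$, apply Lemma 11 successively for $a=1,\dots,m$, using the pair $(p_0^a,q_0^a)$ in sweep $a$.

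The first alternative never occurs. It would give $\mathrm{cost}(\mathcal O)\le|\mathcal O|+mu/4+o(N)$, which is too small since $|\mathcal O|\ge N/2-o(N)$.

Let $p_a$ and $q_a$ be the points produced by sweep $a$. In total, $\rho\ge mu$ vertices are removed and $\nu\le mu/4+o(N)$ are needy. Comparing costs gives
$$(\gamma-1)\rho\le\nu+o(N).\tag{5}$$
Hence $\rho\le2mu+o(N)$. Each arc $U_a$ or $V_a$ thus retains at least $N/(8Km)$ rows and as many columns.

*Claim 1. For $a\ne b$, the point $p_a$ reaches $q_b$ by at most five edges.*

Let $\eta$ and $\kappa$ be the vertices of $p_a$ and $q_b$. For a remaining column $d$, put $e_d=(d,\lambda(\eta d))$.

By (4), there is a remaining column $d'$ in $V_a$ such that $e_{d'}$ is not full. By (3), $A(e_{d'})$ intersects $S_a$. It is an interval ending just before the class of $d'$, so it contains every class outside $V_a\cup S_a$.

Similarly, choose a remaining column $d$ in $U_b$ such that $e_d$ is not full. If $A(e_d)$ intersected $U_a$, it would contain $V_a\cup S_a$. One of $e_d,e_{d'}$ reaches the other through $\eta$, so the later one would be full by (2). Hence $A(e_d)\cap U_a=\emptyset$.

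By the symmetric argument, there is a remaining row $x$ in $U_a$ such that $A\big((x,\lambda(x\kappa))\big)\supseteq U_b$.

Let $j$ be the class of $x$ and $l$ the class of $d$. Then
$$\eta,\ d,\ r_j,\ c_l,\ x,\ \kappa$$
is a journey from $p_a$ to $q_b$. The order at $d$ and at $x$ was just established, and the order at $r_j$ and at $c_l$ follows from tightness. This proves the claim.

Add these $O(m^2)$ edges to the solution.

*Claim 2. For each needy column $d$, all but $O(\zeta N)$ needy columns $d'$ satisfy $\lambda(dd')<\min(\tau_d,\tau_{d'})$.*

Let $l$ and $l'$ be the classes of $d$ and $d'$. Put $e=(d,\lambda(dd'))$ and $e'=(d',\lambda(dd'))$. After excluding $O(\zeta N)$ choices of $d'$, the cyclic intervals $D=[l,l')$ and $D'=[l',l)$ both have measure more than $7\zeta$, and $e'$ is not full, by (4).

By (2), the complements of $A(e)$ and $A(e')$ both have measure more than $7\zeta$. They start at $l$ and $l'$ respectively. So $A(e)$ misses more than $7\zeta$ of $D$, and by (2), $A(e')$ cannot contain $D$. Since $A(e')$ ends where $D$ does, we get $A(e')\subseteq D$. Likewise $A(e)\subseteq D'$.

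The two sets are disjoint, so each has measure at most $3\zeta$ by (2). On the other hand, by (3) and Lemma 11, the sets $A((d,\tau_d))$ and $A((d',\tau_{d'}))$ have measure at least $1/(4m)-2\zeta>3\zeta$. This proves the claim.

**Sharing edges.** Take a maximal matching of needy columns from different sweeps whose edges satisfy the inequality of Claim 2. Take the symmetric matching of needy rows. Add the edges of both matchings, and declare all the matched vertices extra.

We check that this is valid. A matched column reaches $p_a$ and $p_b$ for some $a\ne b$. By Claim 1, it reaches all of $q_1,\dots,q_m$. By Lemma 11, it then reaches every output and every removed receiver, including the matched rows. It reaches the remaining receivers because $p_a$ is an input of the remaining instance. Matched rows are symmetric.

Each matching edge thus reduces the cost by one. In each matching, all sweeps but one have only $O(\zeta N)$ unmatched vertices, by Claim 2 and maximality. So at most $u/2+O(m\zeta N)+o(N)$ needy vertices are unmatched in total.

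Inequality (5) improves to
$$(\gamma-1)\,mu\le\frac{mu}{8}+\frac u4+O(m\zeta N)+o(N).$$
Dividing by $mu$ gives
$$\gamma\le \frac98+\frac1{4m}+O(m^2\zeta).$$
This contradicts $\gamma>9/8$ when $m$ is large and $\zeta$ is small. ∎

### 4.5 Back to cliques

*Proof of Theorem 1.* The lower bound is Theorem 3. For the upper bound, take the instance with $R=C=V$ and no inputs or outputs.

If a maximal family of vertex-disjoint hard pairs has at most $n^{4/5}$ members, Lemma 6 gives a spanner with $2n+o(n)$ edges.

Otherwise, there is a frame with $k=3$. Apply Lemma 9, taking $X$ and $Y$ to be the loose rows and columns. By Lemma 8(c), the three instances $\mathcal I_j$ are disjoint instances, and their total size $N'$ is at most $n$. Also $|X|+|Y|\le 2n-N'$. By Theorem 4, there is a spanner with at most
$$\tfrac98N'+(2n-N')+o(n)\le\tfrac{17}{8}n+o(n)$$
edges. ∎

## 5 Concluding remarks

We determined the worst-case size of spanners in happy cliques up to lower-order terms. It exceeds the gossip bound by about $n/8$ edges. In particular, neither $2n-3$ nor $2n+o(n)$ edges always suffice.

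Our lower bound has a constant error term. The upper bound comes from a limit argument, which gives no explicit rate and no running time. This leaves the following questions.

**Open question 1.** Is $f(n)=17n/8+O(1)$?

**Open question 2.** Can a spanner with $17n/8+o(n)$ edges be found in polynomial time?

## References

[1] S. Angrick, B. Bals, T. Friedrich, H. Gawendowicz, N. Hastrich, N. Klodt, P. Lenzner, J. Schmidt, G. Skretas, and A. Wells. How to reduce temporal cliques to find sparse spanners. ESA 2024. arXiv:2402.13624.

[2] K. Axiotis and D. Fotakis. On the size and the approximability of minimum temporally connected subgraphs. ICALP 2016.

[3] J. Baligács. Temporal cliques admit linear spanners. arXiv:2606.05156, 2026.

[4] D. Bilò, G. D'Angelo, L. Gualà, S. Leucci, and M. Rossi. Sparse temporal spanners with low stretch. ESA 2022. arXiv:2206.11113.

[5] R. T. Bumby. A problem with telephones. *SIAM Journal on Algebraic and Discrete Methods*, 2, 1981.

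[6] D. Carnevale, A. Casteigts, and T. Corsini. Dismountability in temporal cliques revisited. SAND 2025. arXiv:2502.01321.

[7] A. Casteigts, T. Corsini, and W. Sarkar. Simple, strict, proper, happy: A study of reachability in temporal graphs. arXiv:2208.01720, 2022.

[8] A. Casteigts, J. G. Peters, and J. Schoeters. Temporal cliques admit sparse spanners. *Journal of Computer and System Sciences*, 121, 2021.

[9] D. Kempe, J. Kleinberg, and A. Kumar. Connectivity and inference problems for temporal networks. *Journal of Computer and System Sciences*, 64, 2002.
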